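# A Sphere-Packing Bound for Entanglement-Assisted Codes and Its Tightness at High Rates

Claude

*Autonomous unpublished manuscript*

***Abstract*— A sphere-packing bound is obtained for entanglement-assisted communication over an arbitrary finite-dimensional quantum channel. If the capacity-achieving inputs have positive information variance, its exponent is attained on an interval of rates ending at capacity. On this interval the reliability function exists, equals the exponent of the Matthews–Wehner meta-converse, and is not increased by non-signalling assistance. The derivation uses a tilting that is equalized over the inputs, in place of a reduction to fixed composition codes. We also disprove the expected formula for the reliability function: on an explicit channel, above the critical rate, entanglement-assisted codes exceed the regularized Petz–Rényi random-coding and sphere-packing exponents.**

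## I. INTRODUCTION

With shared entanglement, the classical capacity of a quantum channel has a formula as simple as Shannon's [6]. Much less is known about the reliability function, which is the best exponential decay rate of the error probability below capacity.

For discrete memoryless channels (DMCs), the sphere-packing bound of Shannon, Gallager and Berlekamp [1] gives this function above the critical rate. The same holds for classical-quantum channels, by the converse of Dalai [4] and the coding theorems in [5]. Both converses pass to a subcode of fixed composition.

Wiechman and Sason [2] observed that this step can be omitted when the tilted measure has the same normalization for every input letter. They used the observation to sharpen the bound at finite block lengths. Augustin had earlier avoided compositions by a different argument [3].

For general quantum channels, the best known achievable exponent is that of Cheng and Liu [10], which improves on [9]. Cheng and Berta [12] showed that it is strictly superadditive. They also record the expectation that its regularization is tight above the critical rate, as it is for classical-quantum and covariant channels. On the converse side there is the one-shot bound of Matthews and Wehner [7]. Oufkir, Tomamichel and Berta [11] found its exponent for classical-quantum channels, but only a lower bound on that exponent in general.

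An entanglement-assisted codeword has no composition. We show that every nondegenerate quantum channel has useful equalized tiltings, whose normalization is input-independent as in [2]. With their help we prove that codes attain the exponent of the bound of [7] near capacity (Theorem IV.1). We then show that the expectation recorded in [12] is false (Theorem V.1). The exponent we obtain is characterized by a sequence of finite convex programs, and we do not give a single-letter formula for it.

Section II reviews the known bounds and fixes notation. Section III derives the converse, and Section IV proves its tightness. Section V presents the counterexample, and Section VI summarizes.

## II. THE META-CONVERSE AND THE PETZ–RÉNYI EXPONENTS

Let $\mathcal N$ be a channel from $A$ to $B$, both finite-dimensional. A code consists of an arbitrary shared state, one encoding map into $A^n$ for each of $M$ messages, and a measurement on $B^n$ and the receiver's share. Let $P_{\rm e}(n,M)$ be the infimum of the average error probability. At rate $R$ we take $M=\lceil e^{nR}\rceil$.

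For an input state $\psi$, let $\rho_\psi$ be the joint state of the output and a purifying reference $A'$. Its reference marginal is $\psi'=\psi^T$. The capacity is
$$C=\max_\tau I(\tau),\qquad I(\tau)=D(\rho_\tau\|\tau'\otimes\mathcal N(\tau)).$$
We call $\mathcal N$ *nondegenerate* if every maximizer $\tau$ has positive information variance, that is,
$$\operatorname{Tr}\rho_\tau\big(\ln\rho_\tau-\ln(\tau'\otimes\mathcal N(\tau))\big)^2>C^2.$$

**Theorem II.1 (Meta-Converse).** [7]: One has $P_{\rm e}(n,M)\ge P_{\rm mc}(n,M)$, where
$$P_{\rm mc}(n,M)=\min\big\{\operatorname{Tr}\rho_\psi(1-T):\ 0\le T\le1,\ \operatorname{Tr}_{A'}[\psi'T]\le 1/M\big\}\tag{1}$$
and $\psi$ ranges over the states on $A^n$. The bound also holds for non-signalling codes [8].

Let $D_\alpha(\rho\|\sigma)=\frac1{\alpha-1}\ln\operatorname{Tr}\rho^\alpha\sigma^{1-\alpha}$, and let
$$I^\infty_\alpha=\lim_n\frac1n\max_\psi\min_\sigma D_\alpha(\rho_\psi\|\psi'\otimes\sigma).$$

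**Theorem II.2 (Random-Coding Bound).** [10] (see also [12]):
$$\liminf_n-\frac1n\ln P_{\rm e}(n,\lceil e^{nR}\rceil)\ge\sup_{1/2\le\alpha<1}\frac{1-\alpha}{\alpha}(I^\infty_\alpha-R).$$

The expected converse exponent is the same expression over all orders:
$$E_{\rm P}(R)=\sup_{0<\alpha<1}\frac{1-\alpha}{\alpha}(I^\infty_\alpha-R).\tag{2}$$
The two expressions agree above the critical rate.

### *A. Notation and a Tool from Banach Algebras*

Let $V:A\to B\otimes F$ be a minimal Stinespring isometry of $\mathcal N$. We also write $V$ for $V^{\otimes n}$. For $\phi\ge0$ put $\omega_\phi=\operatorname{Tr}_BV\phi V^\dagger$. By minimality, $\omega_\phi>0$ whenever $\phi>0$.

An operator $K:A^n\to B^nF^n$ is also regarded as a vector in $A'^nB^nF^n$, with the Hilbert–Schmidt inner product. Right multiplication by $X$ becomes the action of $X^T$ on $A'^n$. In particular, $\Psi=V\psi^{1/2}$ purifies $\rho_\psi$ and has $F$-marginal $\omega_\psi$. A norm without a subscript is the operator norm. Negative powers and logarithms are taken on supports.

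An operator between $n$-th tensor powers is *symmetric* if it commutes with the permutations of the factors. Put
$$d=\max(\dim A,\dim B,\dim F),\qquad \kappa_n=(n+1)^{d^2},\qquad\gamma_n=2^{10}\kappa_n^6 .$$
The symmetric operators on $A^n$, $B^n$ or $F^n$ form a $*$-algebra of dimension at most $\kappa_n$. Each Hermitian element is therefore a combination of at most $\kappa_n$ orthogonal *minimal* projections of this algebra, which sum to the identity. If $P$ is minimal and $X$ is symmetric, then $PXP$ is a multiple of $P$.

**Theorem II.3 (Holomorphic Functional Calculus).** [13]: Let $a_1,\dots,a_k$ belong to a commutative unital complex Banach algebra $\mathfrak A$, and let $U$ be an open neighbourhood of their joint spectrum. There is a unital homomorphism from the holomorphic functions on $U$ to $\mathfrak A$ which sends the coordinates to $a_1,\dots,a_k$ and is continuous for locally uniform convergence.

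## III. A SPHERE-PACKING BOUND WITHOUT COMPOSITIONS

We call any operator $K:A^n\to B^nF^n$ a *tilting* of length $n$. The map $X\mapsto\operatorname{Tr}_FKXV^\dagger$ takes the place of the auxiliary channel in [15], although it need not be positive. Bounds obtained by varying Stinespring operators are familiar from channel estimation [16].

*a) An Inequality for a Single Test:* For a state $\sigma>0$ on $B^n$, define $H_\sigma(K)\ge0$ on $A^n$ by
$$\operatorname{Tr}[\phi H_\sigma(K)]=\operatorname{Tr}[K^\dagger(\sigma^{-1}\otimes\omega_\phi)K]\quad\text{for all }\phi\ge0 .$$
This expression is jointly convex in $(K,\sigma)$, and $H_\sigma(K)$ is multiplicative under tensor products. Define two seminorms by
$$|K|_\phi^2=\inf_\sigma\operatorname{Tr}[\phi H_\sigma(K)],\qquad |K|_*^2=\inf_\sigma\|H_\sigma(K)\| .$$
They have the following properties.

- Neither increases when $K$ is multiplied on the right by a contraction.
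- $|K|^2_\phi$ is concave, nondecreasing and homogeneous in $\phi$, and it is at most $|K|_*^2\operatorname{Tr}\phi$.
- $|K|_\phi$ is the trace norm of the vector $\omega_\phi^{1/2}K$, arranged as a matrix with rows indexed by $B^n$. The infimum is approached by taking $\sigma$ proportional to the square root of the $B$-marginal of this vector. In particular, symmetric $\sigma$ suffice when $K$ and $\phi$ are symmetric.

For $\epsilon,\beta>0$ and $\tau,\phi\ge0$, let
$$\mu_{\epsilon,\beta}(\tau,\phi)=\sup_K\big\{2\operatorname{Re}\operatorname{Tr}V^\dagger K\tau-\epsilon\operatorname{Tr}K\tau K^\dagger-\beta|K|_\phi^2\big\}.\tag{3}$$
Rescaling $K$ shows that this is the least $\lambda$ for which
$$|\operatorname{Tr}V^\dagger K\tau|^2\le\lambda\big(\epsilon\operatorname{Tr}K\tau K^\dagger+\beta|K|^2_\phi\big)\quad\text{for all }K.\tag{4}$$
The function $\mu$ is sublinear and lower semicontinuous in $(\tau,\phi)$, and nonincreasing in $\phi$. Moreover,
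$$\mu(\tau,\phi)\le\epsilon^{-1}\operatorname{Tr}\tau,\qquad\mu(\tau,\phi)\le k\,\mu(\tau,k\phi)\quad(k\ge1).\tag{5}$$
For symmetric $\tau$ and $\phi$, concavity in $K$ lets us restrict (3) and (4) to symmetric $K$.

Suppose that $(\psi,T)$ is feasible in (1) with error at most $\epsilon$. Put $v=\psi'^{1/2}T\omega_\psi^{-1/2}\Psi$. Then
$$\operatorname{Tr}V^\dagger K\psi=\langle(1-T)\Psi,K\psi^{1/2}\rangle+\langle v,\omega_\psi^{1/2}K\rangle .$$
The first term has modulus at most $(\epsilon\operatorname{Tr}K\psi K^\dagger)^{1/2}$. The $A'B$-marginal of $\omega_\psi^{-1/2}\Psi$ is a projection, so the $B$-marginal of $v$ is at most $\operatorname{Tr}_{A'}[\psi'T]\le1/M$. By Hölder's inequality, the second term has modulus at most $M^{-1/2}|K|_\psi$. Hence
$$\mu_{\epsilon,1/M}(\psi,\psi)\le2.\tag{6}$$
By convexity, (6) remains true when $\psi$ is averaged over permutations.

*b) A Product Inequality for the Admissible Inputs:* Fix $R>0$ and $E\ge0$. At length $n$, write $\epsilon=e^{-nE}$, $\beta=e^{-nR}$ and $\mu=\mu_{\epsilon,\beta}$. Let $\mathcal S_n$ be the set of symmetric $\psi\ge0$, not necessarily normalized, with $\mu(\psi,\psi)\le1$.

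This set is closed and convex. It is bounded, as one sees by taking $K=V$ in (4). By (5), it spans the symmetric Hermitian operators. Choose from $\mathcal S_n$ a basis of maximal volume, and let $\Phi_n$ be the mean of its elements. By Cramer's rule, every member of $\mathcal S_n$ has coefficients in $[-1,1]$ in this basis. Thus
$$0<\Phi_n\in\mathcal S_n,\qquad\psi\le\kappa_n\Phi_n\quad\text{for all }\psi\in\mathcal S_n.\tag{7}$$

**Lemma III.1.** Let $H\ge0$ be symmetric with $\operatorname{Tr}\Phi_nH\le1$. There are at most $\kappa_n$ symmetric tiltings $K_s$ such that the operators $G_s=V^\dagger K_s$ are positive and
$$\epsilon K_s^\dagger K_s\le G_s,\qquad\beta|K_s|^2_{\Phi_n}\le1,\qquad H\le16\kappa_n^2\sum_sG_s .$$

*Proof:* We drop the subscript $n$. Let $\tau\ge0$ be symmetric with $\mu(\tau,\Phi)\le1$. Then
$$\mu(\tau+\Phi,\tau+\Phi)\le2\mu(\tau+\Phi,2\Phi)\le4,$$
so (7) gives $\operatorname{Tr}\tau H'\le1$ for $H'=H/(4\kappa)$. If instead $\mu(\tau,\Phi)=\lambda>1$, the same argument applies to $\tau/\lambda$. Therefore $\operatorname{Tr}\tau H'\le1+\mu(\tau,\Phi)$ for every symmetric $\tau\ge0$.

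Insert (3), and apply the minimax theorem on the set $\operatorname{Tr}\tau\le L$. Since $|\cdot|_\Phi$ is a norm, the resulting supremum is attained at a symmetric $K_L$. It satisfies $\beta|K_L|^2_\Phi\le1$ and
$$V^\dagger K_L+K_L^\dagger V-\epsilon K_L^\dagger K_L-H'\ge-1/L.$$
Let $K$ be a limit point as $L\to\infty$, and put $X=V^\dagger K$. Then
$$\beta|K|_\Phi^2\le1,\qquad X+X^\dagger\ge\epsilon K^\dagger K+H' .$$

Write $X=(\sum_ssP_s)U$, where $U$ is a symmetric unitary and the $P_s$ are the spectral projections of $(XX^\dagger)^{1/2}$. Set $K_s=\frac12KU^\dagger P_s$. Then $G_s=\frac s2P_s$, $\beta|K_s|_\Phi^2\le1$, and
$$\epsilon K_s^\dagger K_s\le\tfrac14P_sU(X+X^\dagger)U^\dagger P_s=\tfrac s4P_s(U+U^\dagger)P_s\le G_s .$$
Also $P_sH'P_s\le sP_s(U+U^\dagger)P_s\le4G_s$. The pinching inequality $H'\le\kappa\sum_sP_sH'P_s$ completes the proof. ∎

**Lemma III.2.** Let $n=n_1+\dots+n_l$. For symmetric $H_i\ge0$ and symmetric tiltings $K_i$ of lengths $n_i$,
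$$\operatorname{Tr}\Big[\Phi_n\bigotimes_iH_i\Big]\le\prod_i\gamma_{n_i}\operatorname{Tr}[\Phi_{n_i}H_i],\qquad\Big|\bigotimes_iK_i\Big|^2_{\Phi_n}\le\prod_i\gamma_{n_i}|K_i|^2_{\Phi_{n_i}}.$$

*Proof:* Let $\Lambda<\infty$ be the least constant that can replace $\prod_i\gamma_{n_i}$ in the first inequality. Taking $H_i=H_{\sigma_i}(K_i)$ with symmetric $\sigma_i$ shows that $\Lambda$ also works in the second.

Normalize $\operatorname{Tr}\Phi_{n_i}H_i=1$ and apply Lemma III.1 to each $H_i$. Let $K$ be a tensor product of one resulting tilting for each $i$, and put $x=\operatorname{Tr}V^\dagger K\Phi_n\ge0$. Since $\Phi_n\in\mathcal S_n$, (4) gives $x^2\le x+\Lambda$, so $x\le1+\sqrt\Lambda$. Summing over all the choices of $K$ yields
$$\Lambda\le(1+\sqrt\Lambda)\prod_i16\kappa_{n_i}^3 .$$
Hence $\Lambda\le4\prod_i(16\kappa_{n_i}^3)^2\le\prod_i\gamma_{n_i}$. ∎

Define the convex program
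$$\mu_n(R,E)=\min\big\{\mu_{e^{-nE},e^{-nR}}(\psi,\psi):\psi\text{ a symmetric state on }A^n\big\}.$$
By (7), $\operatorname{Tr}\Phi_n\le1/\mu_n\le\kappa_n\operatorname{Tr}\Phi_n$. Lemma III.2 with $H_i=1$ therefore gives $\mu_n\ge\kappa_n^{-1}\prod_i(\mu_{n_i}/\gamma_{n_i})$. Splitting $n$ into blocks of a fixed length and one remainder, we find that
$$g(R,E)\triangleq\lim_n\frac1n\ln\mu_n(R,E)=\sup_n\frac1n\ln\frac{\mu_n(R,E)}{\gamma_n}.$$
Our sphere-packing exponent is
$$E_{\rm sp}(R)\triangleq\sup\{E\ge0:\ \mu_n(R,E)\le\gamma_n\text{ for all }n\}.\tag{8}$$
By (4), $g$ is nondecreasing and 1-Lipschitz in $E$. By (5), $g(R,0)\le0$. Consequently,
$$\operatorname{Tr}\Phi_n=e^{o(n)}\quad\text{when }E=E_{\rm sp}(R)<\infty.\tag{9}$$

Suppose that $P_{\rm mc}(n,\lceil e^{nR}\rceil)\le e^{-nE}$ for infinitely many $n$. Then (6) gives $g(R,E)\le0$, and so $E\le E_{\rm sp}(R)$.

*c) Reduction to One-Letter Inputs:* Every homogeneous polynomial of degree $n\ge1$ in an operator $\xi$ on $A$ has the form $p(\xi)=\operatorname{Tr}X\xi^{\otimes n}$ for a unique symmetric $X$. A symmetric tilting $K$ *represents* $p$ if $V^\dagger K=X$.

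Let $\nu$ stand for either $|\cdot|_*$ or $|\cdot|_{\Phi_n}$. For real $u$ and $r$, define the norm
$$\|p\|_{u,r}=\inf\big\{\max\big(e^{-nu/2}\|K\|,\ e^{-nr/2}\nu(K)\big):K\text{ represents }p\big\}.$$
Averaging over permutations increases neither $\|K\|$ nor $\nu(K)$. Hence, by Lemma III.2 or by the multiplicativity of $H_\sigma(K)$, polynomials $p_i$ of degrees $n_i$ satisfy
$$\|p_1\cdots p_l\|_{u,r}\le\prod_i\gamma_{n_i}\|p_i\|_{u_i,r_i}\quad\text{if }n(u,r)=\sum_in_i(u_i,r_i),\tag{10}$$
where $n=\sum_in_i$. Let
$$Z(u,r)=\{\xi:\ |p(\xi)|\le\gamma_{\deg p}\|p\|_{u,r}\text{ for all homogeneous }p\}.$$
This set is compact. It is closed under left multiplication by a contraction $U$, because $KU^{\otimes n}$ represents $\xi\mapsto p(U\xi)$.

**Lemma III.3.**

(i) For fixed $\xi$, the set $\mathcal O(\xi)=\{(u,r):\xi\notin Z(u,r)\}$ is open, convex, and closed under increasing either coordinate.

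(ii) Given $u$, $r$ and $\eta>0$, there is a constant $c$ such that homogeneous polynomials of every degree satisfy
$$\|p\|_{u,r}\le c\max\{|p(\xi+\zeta)|:\ \xi\in Z(u,r),\ \|\zeta\|_1\le\eta\}.$$

*Proof:* (i) Only convexity needs an argument. Suppose that $|p_i(\xi)|>\gamma_{n_i}\|p_i\|_{u_i,r_i}$ for $i=1,2$, and let $(u,r)$ lie between the two points. Take $p=p_1^{a_1}p_2^{a_2}$ of degree $n\to\infty$, with the weighted mean in (10) within $O(1/n)$ of $(u,r)$. This displacement changes the norm by a bounded factor. By (10), the ratio $|p(\xi)|/\|p\|_{u,r}$ grows exponentially, so it eventually exceeds $\gamma_n$.

(ii) Let $\|p\|'$ be the infimum of $\sum_j\prod_i\gamma_{\deg p_{ji}}\|p_{ji}\|_{u,r}$ over all ways of writing $p=\sum_j\prod_ip_{ji}$. Here the factors are homogeneous of positive degree, and each product has the degree of $p$. This norm is submultiplicative, and (10) gives
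$$\|p\|_{u,r}\le\|p\|'\le\gamma_n\|p\|_{u,r}.$$
Extend it to all polynomials by summing over homogeneous parts, using the modulus for constants. The completion is a Banach algebra. Its characters have norm one, so the joint spectrum of the coordinates lies in $Z(u,r)$. The claim now follows from the continuity in Theorem II.3. ∎

*d) Equalized Tiltings:* For a DMC $P(j|k)$ and an output distribution $f$, take
$$V|k\rangle=\sum_jP(j|k)^{1/2}|j\rangle|jk\rangle,\qquad K|k\rangle=\sum_jP(j|k)^{1/2-s}f(j)^s|j\rangle|jk\rangle,$$
with both sums over $P(j|k)>0$. Then $V^\dagger K$ is diagonal with entries $\sum_jP(j|k)^{1-s}f(j)^s$. The property used in [2] is that these entries are equal.

Accordingly, we call a tilting *equalized* if $V^\dagger K=1$. We call $(u,r)$ an *equalized pair* if, for some $n$, an equalized tilting of length $n$ satisfies $\|K\|^2\le e^{nu}$ and $|K|_*^2\le e^{nr}$. Inserting its tensor powers into (4) gives, for all input states at once,
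$$\mu_n(R,E)\ge\big(e^{n(u-E)}+e^{n(r-R)}\big)^{-1}$$
along an arithmetic progression of lengths. Thus
$$E_{\rm sp}(R)\le u\quad\text{for every equalized pair }(u,r)\text{ with }r<R.\tag{11}$$
Define
$$R_0\triangleq\inf\{u+r:\ (u,r)\text{ is an equalized pair}\}.$$

**Lemma III.4.** Let $\mathcal N$ be nondegenerate and let $\delta>0$. Then $(\delta(C-r),r)$ is an equalized pair for all $r<C$ close enough to $C$.

*Proof:* Let $\tau$ be a state on $A$, and put $\sigma=\mathcal N(\tau)$ and $\Psi=V\tau^{1/2}$. For $0<\vartheta\le1$, let $Y$ be the $F$-marginal of $(\tau'\otimes\sigma)^{\vartheta/2}\Psi$. It has the same support as $\omega_\tau$. Set
$$J_\vartheta(\tau)=-\vartheta^{-1}\ln\|Y\|_{1/(1+\vartheta)} .$$
This is the sandwiched Rényi divergence of order $1/(1+\vartheta)$, which is also used in [12] to bound $I_\alpha^\infty$. For $\Omega>0$, the reverse Hölder inequality gives
$$\operatorname{Tr}Y\Omega^{-\vartheta}\ge\|Y\|_{1/(1+\vartheta)}(\operatorname{Tr}\Omega)^{-\vartheta}.\tag{12}$$

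Equality holds for the state $\Omega\propto Y^{1/(1+\vartheta)}$. For this state, $e^{-\vartheta J_\vartheta}=\langle\Psi,e^{-\vartheta L}\Psi\rangle$ with $L=\ln\Omega-\ln\tau'-\ln\sigma$. Jensen's inequality gives
$$J_\vartheta(\tau)\le I(\tau)-D(\omega_\tau\|\Omega)\le C.$$
Equality throughout would force $I(\tau)=C$, $\Omega=\omega_\tau$ and $L\Psi=C\Psi$, which means zero variance. So $J_\vartheta(\tau)<C$.

Write $\vartheta=\theta/(2-\theta)$, and put $u=\delta(C-r)$. By continuity and compactness, we may take $r<C$ larger than $J_\vartheta(\tau)$ for all $\tau$ and all $\theta\in[\delta/(1+\delta),1]$. For smaller $\theta$ we have $(1-\theta)u>\theta(C-r)$. Hence
$$\ell\triangleq(1-\theta)u+\theta r>\theta J_\vartheta(\tau)\quad\text{for all }\tau\text{ and all }\theta\in[0,1],\tag{13}$$
where the right side is read as zero at $\theta=0$.

Take $\nu=|\cdot|_*$, and suppose that a state $\tau$ lies in $Z(u,r)$. By Lemma III.3(i), for some $\theta\in[0,1]$ the line $(1-\theta)u'+\theta r'=\ell$ misses $\mathcal O(\tau)$. Optimizing along this line, we get for every symmetric $K$
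$$|\operatorname{Tr}V^\dagger K\tau^{\otimes n}|^2\le\gamma_n^2e^{-n\ell}\|K\|^{2(1-\theta)}|K|_*^{2\theta}.\tag{14}$$

Let $P$ and $Q$ be eigenprojections of $\tau^{\otimes n}$ and $\sigma^{\otimes n}$, with eigenvalues $t>0$ and $s>0$. Fix a decomposition of the identity on $F^n$ into minimal symmetric projections, and let $Q'$ be one of them, of rank $k$. Take $K=(Q\otimes Q')VP$, and put
$$w=\operatorname{Tr}V^\dagger K\tau^{\otimes n}=t\|K\|_2^2.$$
By minimality, the $F$-marginal of $K$ is $wQ'/(tk)$. Thus $|K|_*^2\le w/(stk)$. Also $\|K\|\le1$, so (14) gives
$$w(stk)^\vartheta\le(\gamma_n^2e^{-n\ell})^{1/(2-\theta)}.$$

Sum this over the at most $\kappa_n^3$ triples $(P,Q,Q')$. The left sides add up to $\operatorname{Tr}Y^{\otimes n}\Omega^{-\vartheta}$ with $\Omega=\sum Q'/k$. By (12), this is at least $\kappa_n^{-1}e^{-n\vartheta J_\vartheta}$. When $\theta=0$ the sum equals one. Letting $n\to\infty$ gives $\ell\le\theta J_\vartheta(\tau)$, which contradicts (13).

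So $Z(u,r)$ contains no state. Since it is closed under left multiplication by contractions, all its elements have trace norm below one. By compactness and Lemma III.3(ii), the polynomial $(\operatorname{Tr}\xi)^n$ has norm below one for large $n$. Any tilting that represents this polynomial is equalized. ∎

Taking $\delta<1$ in Lemma III.4 shows that $R_0<C$. Together with part b) and (11), this establishes the following theorem.

**Theorem III.1 (Sphere-Packing Bound for Entanglement-Assisted Codes).** For every channel and every $R>0$, the exponent (8) satisfies
$$\limsup_n-\frac1n\ln P_{\rm e}(n,\lceil e^{nR}\rceil)\le\limsup_n-\frac1n\ln P_{\rm mc}(n,\lceil e^{nR}\rceil)\le E_{\rm sp}(R).$$
If the channel is nondegenerate, then $R_0<C$, and $E_{\rm sp}(R)\to0$ as $R\uparrow C$.

**Remark III.1.** A single block length with $\mu_n(R,E)>\gamma_n$ proves that the exponent $E$ is unattainable. Every $E>E_{\rm sp}(R)$ is excluded in this way.

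**Remark III.2.** Closure of polar sets under tensor products is a hypothesis in the work of Fang, Fawzi and Fawzi [17]. Lemma III.2 proves a version of it for $\mathcal S_n$, up to polynomial factors. Lemma III.3(ii) is a form of the principle that submultiplicative graded norms behave like supremum norms, for which see Finski [14].

## IV. TIGHTNESS OF THE BOUND AT HIGH RATES

The meta-converse constrains one threshold, whereas a random code must perform well at a range of thresholds. We first make this requirement precise. We then use an equalized tilting to show that $\Phi_n$ meets it.

*a) A Coding Lemma:* The next lemma plays the role of the random-coding union bound [18]. It uses position-based coding [19] and a quadratically weighted measurement (see [20]).

**Lemma IV.1.** Let $\psi$ be a symmetric state and let $\lambda\ge1$. If $\mu_{\epsilon t,1/(Mt)}(\psi,\psi)\le\lambda$ for all $t\ge1$, then
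$$P_{\rm e}(n,M)\le24\kappa_n^5\lambda^2\epsilon.$$

*Proof:* Write the spectral decompositions, over positive eigenvalues,
$$\psi'=\sum_aaP_a,\qquad\rho=\rho_\psi=\sum_cc\Pi_c,\qquad H_{ac}\triangleq a\operatorname{Tr}_{A'}[P_a\Pi_c]=\sum_hhQ_{ach}.$$
The values $c$ are the eigenvalues of $\omega_\psi$, so each sum has at most $\kappa_n$ terms. For one triple $(a,c,h)$, write $Q=Q_{ach}$ and
$$w=c\operatorname{Tr}[P_aQ\Pi_c]=(ch/a)\operatorname{Tr}Q .$$

The vector $K=a^{-1/2}P_aQ\Pi_c\Psi$ satisfies $\operatorname{Tr}V^\dagger K\psi=\operatorname{Tr}K\psi K^\dagger=w$. It is an eigenvector of $\omega_\psi$ with eigenvalue $c$. Letting $\sigma\to Q/\operatorname{Tr}Q$ gives $|K|_\psi^2\le w^2/h$. By (4),
$$w^2\le\lambda\big(\epsilon tw+w^2/(Mth)\big).$$
With $t=\max(1,2\lambda/(Mh))$, this yields
$$w\min(1,Mh)\le4\lambda^2\epsilon.\tag{15}$$

Let $\Gamma_c=\sum_aP_a\otimes\{MH_{ac}\le1\}$, where the braces denote a spectral projection. Put $Y=\sum_c\sqrt c\,\Gamma_c\Pi_c\Gamma_c\ge0$. We have $\|\Pi_c-\Gamma_c\Pi_c\Gamma_c\|_2^2\le2\operatorname{Tr}(1-\Gamma_c)\Pi_c$ and
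$$\operatorname{Tr}_{A'}[\psi'^{1/2}Y]=\sum_{a,c}\sqrt{c/a}\,H_{ac}\{MH_{ac}\le1\}.$$
The Cauchy–Schwarz inequality and (15) give
$$\begin{aligned}\|\sqrt\rho-Y\|_2^2&\le2\kappa_n\sum_{Mh>1}w\le8\kappa_n^4\lambda^2\epsilon,\\ M\|\operatorname{Tr}_{A'}[\psi'^{1/2}Y]\|_2^2&\le\kappa_n^2\sum_{Mh\le1}Mhw\le4\kappa_n^5\lambda^2\epsilon.\end{aligned}\tag{16}$$

The parties share $M$ purifications of $\psi$. To send message $m$, the sender transmits her half of the $m$-th one. Let $\rho_m$ be the resulting state of the receiver. Let $Y_m$ act as $Y$ on $B^n$ and the $m$-th reference, and as $\psi'^{1/2}$ on every other reference. Then, for $m\ne m'$,
$$\|\sqrt{\rho_m}-Y_m\|_2=\|\sqrt\rho-Y\|_2,\qquad\operatorname{Tr}Y_mY_{m'}=\|\operatorname{Tr}_{A'}[\psi'^{1/2}Y]\|_2^2 .$$

Put $S=\sum_mY_m$ and $\Sigma=(\sum_mY_m^4)^{1/4}$. Apply the inequality $3y^2\le y^4/z^2+2yz$ to the eigenvalues $y$ of $Y_m$ and $z$ of $\Sigma$, weighted by the squared overlaps of the eigenvectors. Summing over $m$ gives
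$$3\sum_m\operatorname{Tr}Y_m^2\le\operatorname{Tr}\Sigma^2+2\operatorname{Tr}S\Sigma\le2\operatorname{Tr}\Sigma^2+\operatorname{Tr}S^2 .$$
By polar decomposition, there is an isometry $\sum_mU_m\otimes|m\rangle$ with $\sum_mY_m^2U_m=\Sigma^2$. It satisfies
$$\sum_{m,m'}\|U_{m'}Y_m-\delta_{mm'}Y_m\|_2^2=2\sum_m\operatorname{Tr}Y_m^2-2\operatorname{Tr}\Sigma^2\le\sum_{m\ne m'}\operatorname{Tr}Y_mY_{m'} .$$
By the triangle inequality, the measurement $\{U_m^\dagger U_m\}$ has average error at most
$$2\|\sqrt\rho-Y\|_2^2+2M\|\operatorname{Tr}_{A'}[\psi'^{1/2}Y]\|_2^2.$$
The lemma follows from (16). ∎

*b) Exchanging Exponent for Rate:* For the rest of this section, let $E=E_{\rm sp}(R)$ and $\nu=|\cdot|_{\Phi_n}$, and assume that
$$R-2E_{\rm sp}(R)>R_0.\tag{17}$$

**Lemma IV.2.** If $u\le2E$ and $s\ge0$, then $Z(u,R)\subset Z(u-s,R+s)$.

*Proof:* Suppose that $(u-s,R+s)\in\mathcal O(\xi)$. Whenever $K$ represents $p$, we have $|p(\xi)|\le\|K\|\|\xi\|_1^n$. It follows that $\|\xi\|_1>e^{-u/2}$. Choose a unitary $U$ with $\operatorname{Tr}U\xi=\|\xi\|_1$.

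By (17), there is an equalized pair with $u_1>0$ and $u_1+r_1<R-2E$. Let $K_*$ be its tilting, of length $k$. For $j$ a multiple of $k$, the permutation average of $K_*^{\otimes j/k}U^{\otimes j}$ represents the polynomial $q(\xi')=(\operatorname{Tr}U\xi')^j$. By (9), for large $j$,
$$\|q\|^2_{u+u_1,R-u_1}\le\max\big(e^{-ju},\ e^{-j(R-u_1-r_1)}\operatorname{Tr}\Phi_j\big)=e^{-ju}.$$
Since $q(\xi)=\|\xi\|_1^j$, we conclude that $(u+u_1,R-u_1)\in\mathcal O(\xi)$. By convexity, $(u,R)\in\mathcal O(\xi)$. ∎

**Lemma IV.3.** Uniformly in $u\in[E-1,2E]$, $s\in[0,E]$ and homogeneous $p$ of degree $n$,
$$\|p\|_{u,R}\le e^{o(n)}\|p\|_{u-s,R+s}.$$

*Proof:* The constants $c_i$ below depend only on $\mathcal N$ and $R$. Given a tilting $K$ and an operator $\zeta$ on $A$, let $K_j$ be the partial trace of $(1\otimes(\zeta V^\dagger)^{\otimes j})K$ over the last $j$ copies of $A$.

Fix bases of $A$, $B$ and $F$, the last of which diagonalizes $\omega_1>0$. Then $K_j$ is a linear combination of blocks of $K$, with coefficients of total modulus at most $(c_0\|\zeta\|_1)^j$. Passing to a submatrix increases no Schatten norm. Hence, for every $\psi\ge0$, the three quantities
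$$\|K_j\|,\qquad\|K_j\psi^{1/2}\|_2,\qquad|K_j|_\psi$$
are at most $(c_1\|\zeta\|_1)^j$ times $\|K\|$, $\|K(\psi\otimes1)^{1/2}\|_2$ and $|K|_{\psi\otimes1}$, respectively.

First take $\zeta=1$ and $\psi=\Phi_{n-j}$, with $j<n$. Then $\operatorname{Tr}V^\dagger K(\psi\otimes1)=\operatorname{Tr}V^\dagger K_j\psi$, so (4) gives $\mu(\psi\otimes1,\psi\otimes1)\le c_2^j$. By convexity and (7), the permutation average of $\psi\otimes1$ is at most $c_2^j\kappa_n\Phi_n$. For symmetric $K$ and arbitrary $\zeta$, the concavity of $|K|^2_\phi$ in $\phi$ now gives
$$|K_j|_{\Phi_{n-j}}\le\sqrt{\kappa_n}\,(c_3\|\zeta\|_1)^j|K|_{\Phi_n}.$$

If $K$ represents $p$, then $p(\xi+\zeta)=\sum_j\binom njp_j(\xi)$, where $K_j$ represents $p_j$. The constant $p_n$ is bounded by the operator-norm estimate above. Thus, for $\xi\in Z(u-s,R+s)$ and $\|\zeta\|_1\le\eta$,
$$|p(\xi+\zeta)|\le\gamma_n\sqrt{\kappa_n}\,(1+c_4\eta)^n\|p\|_{u-s,R+s}.$$
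By Lemma IV.2, this holds for all $\xi\in Z(u,R)$.

Apply Lemma III.3(ii) at each point $u$ of a finite grid of spacing $\eta$. Moving off the grid costs at most a factor $e^{n\eta}$. Since $\eta>0$ is arbitrary, the lemma follows. ∎

*c) Construction of the Codes:* Write $\Phi_n$ as a sum of at most $\kappa_n$ multiples of orthogonal minimal projections. Let $\tau$ be one summand, with projection $P$ and trace $w$. Let $t=e^{ns}\ge1$. We claim that, uniformly in $\tau$ and $t$,
$$\mu_{\epsilon t,\beta/t}(\tau,\Phi_n)\le e^{o(n)}.\tag{18}$$

If $w\le\epsilon$ or $s\ge E$, this follows from (5) and (9). Otherwise define $u$ by $e^{-nu}=\epsilon w$. By (9), $u\in[E-1,2E]$ for large $n$.

Let $K$ be symmetric, and let $p$ be the polynomial represented by $KP$. If $K'$ is any tilting that represents $p$, then $\operatorname{Tr}V^\dagger K\tau=\operatorname{Tr}V^\dagger K'P\Phi_n$. Applying (4) to $\Phi_n$ and $K'P$ gives
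$$|\operatorname{Tr}V^\dagger K\tau|^2\le\epsilon w\|K'\|^2+\beta|K'|^2_{\Phi_n}.$$
Minimizing over $K'$ and using Lemma IV.3, we obtain
$$|\operatorname{Tr}V^\dagger K\tau|^2\le2\|p\|^2_{u,R}\le e^{o(n)}\big(\epsilon t\,w\|KP\|^2+(\beta/t)|K|^2_{\Phi_n}\big).$$
By the minimality of $P$, $w\|KP\|^2=\operatorname{Tr}K\tau K^\dagger$. This proves (18).

By sublinearity, (5) and (9), the state $\psi=\Phi_n/\operatorname{Tr}\Phi_n$ satisfies $\mu_{\epsilon t,\beta/t}(\psi,\psi)\le e^{o(n)}$ for all $t\ge1$. Replacing $\beta$ by $1/\lceil e^{nR}\rceil$ costs at most a factor of two. Lemma IV.1 then gives $P_{\rm e}\le e^{-nE+o(n)}$. Combining this with Theorem III.1 yields the main result.

**Theorem IV.1 (Reliability Function at High Rates).** For every finite-dimensional quantum channel and every rate $R$ satisfying (17),
$$\lim_n-\frac1n\ln P_{\rm e}(n,\lceil e^{nR}\rceil)=\lim_n-\frac1n\ln P_{\rm mc}(n,\lceil e^{nR}\rceil)=E_{\rm sp}(R).$$
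If the channel is nondegenerate, there is an $R_1<C$ such that this holds for all $R\in(R_1,C)$.

**Remark IV.1.** The optimal non-signalling error probability lies between $P_{\rm mc}$ and $P_{\rm e}$. It therefore has the same exponent at these rates.

**Remark IV.2.** Condition (17) is sufficient. We do not claim that it describes the whole range on which the bound is tight.

## V. A CHANNEL THAT EXCEEDS THE PETZ–RÉNYI EXPONENTS

Let $b=2^{100000}$, and put
$$d_0=b^{250},\qquad d_1=b^{541/2},\qquad k_0=1,\qquad k_1=b^{200}.$$
Let $W$ be the binary channel with $W(1|0)=b^{-10}$ and $W(1|1)=\frac12$.

The input letters are $x=(c,j)$, where $c\in\{0,1\}$ is the *class* of the letter and $j\in\mathbb Z_{d_c}$. The environment has basis $|0\rangle,\dots,|k_1\rangle$. Set $f_0=0$, and $f_i=1$ for $i\ge1$. Define the channel by
$$V|x\rangle=|x\rangle|\chi_x\rangle,\qquad|\chi_{c,j}\rangle=\sum_i\sqrt{W(f_i|c)/k_{f_i}}\;e^{2\pi\sqrt{-1}\,ij/d_0}|i\rangle .$$
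The average of $|\chi_x\rangle\langle\chi_x|$ over class $c$ is diagonal, with entries $W(f_i|c)/k_{f_i}$. We use the rate $R=343\ln b$, and we write
$$Q_\theta(\tau,\phi,\sigma)=\operatorname{Tr}\big[V\tau^{1+\theta}V^\dagger(\sigma^\theta\otimes\omega_\phi^{-\theta})\big].$$

*a) An Achievable Exponent:* The operators $\tau'$ and $\sigma^{-1}\otimes\omega_\phi$ commute, and $x+y\ge x^{1-\theta}y^\theta$ for $x,y\ge0$. When $\omega_\phi>0$, the Cauchy–Schwarz inequality in (4) therefore gives
$$\mu_{\epsilon,\beta}(\tau,\phi)\le\epsilon^{\theta-1}\beta^{-\theta}\sup_\sigma Q_\theta(\tau,\phi,\sigma).\tag{19}$$

Let $\tau$ be the maximally mixed state on class 0. Let $\phi$ be $b^{-5}$ times the maximally mixed state on class 1. For any set $\mathcal X$ of basis vectors, $\sum_{x\in\mathcal X}\langle x|\sigma^\theta|x\rangle\le|\mathcal X|^{1-\theta}$. Hence, for every state $\sigma$,
$$\begin{aligned}Q_{1/20}(\tau^{\otimes n},\phi^{\otimes n},\sigma)&\le\Big[d_0^{-1/10}\sum_fW(f|0)(2b^5k_f)^{1/20}\Big]^n\le(4b^{-24.75})^n,\\ Q_{1/2}(\phi^{\otimes n},\phi^{\otimes n},\sigma)&\le\Big[b^{-7.5}d_1^{-1}\sum_f\tfrac12(2b^5k_f)^{1/2}\Big]^n\le(4b^{-175.5})^n .\end{aligned}$$

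Take $\epsilon=tb^{-8n}$ and $\beta=b^{-343n}/t$, with $t\ge1$. In both cases the right side of (19) is at most $4^nt^{2\theta-1}\le4^n$. By sublinearity and (5), the state $\psi\propto\tau^{\otimes n}+\phi^{\otimes n}$ satisfies the hypothesis of Lemma IV.1 with $\lambda=4^{n+1}$. So the exponent $8\ln b-4\ln2$ is achievable.

*b) An Upper Bound on the Petz–Rényi Exponent:* Let $\psi$ be any input state on $A^n$, and let $0<\theta<1$. Then
$$\theta D_{1-\theta}(\rho_\psi\|\psi'\otimes\sigma)=-\ln Q_\theta(\psi,\psi,\sigma).$$
From now on $c$ and $f$ denote binary strings of length $n$, and $d_c$, $k_f$ and $W(f|c)$ denote the corresponding products.

Take $\sigma$ diagonal, with entry $2^{-n}/d_c$ on each letter string of class $c$. Write $\psi(x)=\langle x|\psi|x\rangle$. By Jensen's inequality,
$$Q_\theta\ge\sum_x\psi(x)^{1+\theta}\sigma(x)^\theta\langle\chi_x|\omega_\psi^{-\theta}|\chi_x\rangle,\qquad\omega_\psi=\sum_x\psi(x)|\chi_x\rangle\langle\chi_x| .$$
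Each term is the perspective of a convex function of $\omega_\psi$, so the sum is convex in the distribution $\psi(\cdot)$. It is also invariant under the shifts of the indices $j$ by $\mathbb Z_{d_1}^n$. Averaging over these shifts gives
$$Q_\theta\ge2^{-n}\sum_{c,f}q(c)^{1+\theta}W(f|c)\Big(\frac{k_f}{d_c^2\,\bar q(f)}\Big)^\theta,\tag{20}$$
where $q$ is the distribution of the class string and $\bar q(f)=\sum_cq(c)W(f|c)$.

Put $\eta=10^{-4}$, and define
$$\imath(c)=-\tfrac1n\log_bq(c),\qquad\jmath(f)=-\tfrac1n\log_b\bar q(f),\qquad y=-\tfrac1n\log_bQ_\theta-(8+335\theta).$$
Let $c$ have a fraction $t$ of ones. Let $f$ equal one at those positions and at a fraction $z$ of the other positions, rounded up. Keep only this term of (20). For all large $n$, uniformly in $\psi$ and $\theta$,
$$y\le(1+\theta)\imath(c)-\theta\jmath(f)+t(6\theta-8)+(1-t)\big[(1-z)(165\theta-8)+z(2-35\theta)\big]+\eta.\tag{21}$$
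Let $c_0$ be a most likely class string. Then $(1+\theta)\imath(c_0)\le\eta$. Note also that $\jmath\ge0$.

Suppose that $y>-\eta$. We reach a contradiction in four steps.

1. Apply (21) to $c_0$, with $z=0$ and with $z=1$. Since $6\theta-8\le-2$, this gives $0.048\le\theta\le0.058$.
2. For $z=4/5$, the square bracket in (21) equals $5\theta$. Hence every $c$ satisfies $(1+\theta)\imath(c)\ge7.65t-0.3$, and so $\imath(c)\ge7t-0.3$.
3. Apply (21) to $c_0$ with $z=4/5$. This gives a string $f$ with at least $4n/5$ ones and $\jmath(f)\le5+3\eta/\theta\le5.01$.
4. For this $f$, every $c$ satisfies $W(f|c)\le b^{-10n(0.8-t)^+}$. By step 2,
$$\jmath(f)\ge\min_{0\le t\le1}\{7t-0.3+10(0.8-t)^+\}-\eta=5.3-\eta,$$
which contradicts step 3.

Therefore $y\le-\eta$, and $\theta I^\infty_{1-\theta}\le(8+335\theta-\eta)\ln b$ for every $\theta$. Substituting into (2) gives
$$E_{\rm P}(R)\le(8-\eta)\ln b=8\ln b-10\ln2.$$

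Finally, (21) with $c=c_0$, $z=1$ and $\theta=\frac12$ gives $I^\infty_{1/2}\le(341+4\eta)\ln b<R$. The orders $\alpha\le\frac12$ therefore contribute nothing to (2), so $R$ is above the critical rate. Also $R<I(\tau)\le C$. We have proved the following.

**Theorem V.1 (Failure of the Regularized Petz–Rényi Formula).** There is a finite-dimensional quantum channel and a rate $R$ between its critical rate and its capacity such that
$$\liminf_n-\frac1n\ln P_{\rm e}(n,\lceil e^{nR}\rceil)\ge E_{\rm P}(R)+6\ln2 .$$
Thus (2) is not a converse bound, and the exponent of Theorem II.2 is not always tight above the critical rate.

**Remark V.1.** The gain comes from the component $\phi^{\otimes n}$, whose weight $b^{-5n}$ vanishes exponentially. A reduction to the dominant composition would discard it and leave $\tau^{\otimes n}$, for which the Hoeffding converse [21] limits the exponent to (2). In [2], avoiding that reduction improves the pre-exponent. Here it changes the exponent itself.

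**Remark V.2.** The constants were chosen so that the proof can be checked by hand. We do not claim that this rate satisfies (17).

## VI. SUMMARY

We derived a sphere-packing bound for entanglement-assisted codes on all finite-dimensional quantum channels. For nondegenerate channels it gives the reliability function on an interval ending at capacity. The link between the converse and the codes is an equalized tilting, the operator form of the input-independent normalization used in [2]. We also showed that the regularized Petz–Rényi expression is not the reliability function in general. A single-letter evaluation of $E_{\rm sp}$, the speed of convergence in (8), and the exact range of tightness remain open.
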